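\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\bs}{\boldsymbol}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Cin}{\underline{\mathcal{C}}}
\newcommand{\Cout}{\overline{\mathcal{C}}}
\newcommand{\CQ}{\overline{\mathcal{C}}_{\mathrm{Q}}}

\title{A Short Proof of the Approximate Capacity of the Two-User Gaussian
Interference Channel with Noisy Channel-Output Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quintero, Perlaza, Esnaola and Gorce approximated the capacity region of the
two-user Gaussian interference channel with noisy channel-output feedback
(G-IC-NOF) to within $4.4$ bits. This report gives a short proof with a gap of
$3/2$ bits. The achievable region is theirs, but one power allocation serves all
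interference regimes. The converse region is a single polygon, obtained by adding
five inequalities, and the gap follows by comparing four numbers per user. The
$4.4$-bit statement for their own pair of regions is then deduced, after an
enlargement of their converse region. Some correction is unavoidable: as printed
in their research report, that region omits an achievable rate pair.
\end{abstract}

\section{Notation}

Logarithms are binary, $\ell(x)=\frac12\log x$, and $(x)^+=\max(x,0)$. The
differential entropy of a standard Gaussian variable is $h_0=\ell(2\pi e)<2.05$.
The indices $i,j$ always satisfy $\{i,j\}=\{1,2\}$, and statements involving them
are made for both choices. A bold letter $\bs X$ is a sequence of length $N$, and
$X^n$ consists of its first $n$ entries. Adding a scalar to a vector and taking
the positive part are done entrywise.

\section{Problem Formulation}

The channel is that of \cite{QPEG}. At channel use $n$, receiver $i$ observes
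\[
Y_{i,n}=\overrightarrow{h}_{ii}X_{i,n}+h_{ij}X_{j,n}+Z_{i,n},
\]
after which transmitter $i$ observes
$\overleftarrow{h}_{ii}Y_{i,n-d}+\overleftarrow{Z}_{i,n}$. Here $d\ge1$ is a fixed
delay, $Y_{i,n}=0$ for $n\le0$, the coefficients are non-negative, and all noise
samples are independent standard Gaussians. The messages $W_1,W_2$ are independent
and uniform, with rates $R_1,R_2$. The input $X_{i,n}$ is a function of $W_i$ and
the earlier feedback of transmitter $i$, subject to
$\frac1N\sum_{n=1}^N\mathbb{E}X_{i,n}^2\le1$. Receiver $i$ estimates $W_i$ from
$\bs Y_i$. The capacity region $\cC$ is the closure of the set of pairs
$R=(R_1,R_2)$ for which both error probabilities can be made to vanish.

It is convenient to index each parameter by the user whose signal it acts on:
\[
s_i=\overrightarrow{h}_{ii}^{\,2}=\overrightarrow{\mathrm{SNR}}_i,\qquad
c_i=h_{ji}^2=\mathrm{INR}_{ji},\qquad
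f_i=\overleftarrow{h}_{jj}^{\,2}
=\frac{\overleftarrow{\mathrm{SNR}}_j}{1+(\sqrt{s_j}+\sqrt{c_i})^2}.
\]
As in \cite{QPEG}, it is assumed that $c_1,c_2>1$. Put
$\tilde Z_{j,n}=\overleftarrow{Z}_{j,n+d}$ and
\[
V_{i,n}=\sqrt{c_i}\,X_{i,n}+Z_{j,n},\qquad
T_{i,n}=\sqrt{f_i}\,V_{i,n}+\tilde Z_{j,n}.
\]
Then $Y_{i,n}=\sqrt{s_i}X_{i,n}+V_{j,n}$. Once transmitter $j$ subtracts its own
input from its feedback, it is left with $\bs T_i$, delayed. Three abbreviations
are used throughout:
\[
u_i=s_i/c_i,\qquad v_i=1+c_i,\qquad k_i=\max\{1,\;v_i\min(f_i,\tfrac12)\}.
\]
Up to a constant, $\ell(k_i)$ is the rate at which transmitter $j$ can overhear
transmitter $i$. By definition,
\begin{equation}\label{eq:k}
1\le k_i\le v_i/2,\qquad f_iv_i\le k_i\ \text{ if }f_i\le\tfrac12,\qquad
v_i=2k_i\ \text{ if }f_i>\tfrac12 .
\end{equation}

\section{Main Results}

\begin{definition}[\cite{QPEG}]
Two sets $\Cin$ and $\Cout$ approximate $\cC$ to within $\xi$ bits if
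$\Cin\subseteq\cC\subseteq\Cout$ and $(R-\xi)^+\in\Cin$ for every $R\in\Cout$.
\end{definition}

Both regions below are built from polygons of one shape. For
$\theta=(\alpha_i,\beta_i,\gamma_i,\delta_i)_{i=1,2}$, let $\cP(\theta)$ be the set
of non-negative pairs with
\begin{equation}\label{eq:P}
R_i\le\delta_i,\qquad R_1+R_2\le\alpha_i+\beta_j,\qquad
R_1+R_2\le\gamma_1+\gamma_2,\qquad 2R_i+R_j\le\alpha_i+\beta_i+\gamma_j .
\end{equation}

\subsection{An Achievable Region}

Let $\rho\ge0$ and $2\le w_i\le1+(1-\rho)c_i$. Define
\begin{gather*}
t_i=\ell\Big(\frac{1+f_i(1+(1-\rho)c_i)}{1+f_iw_i}\Big),\qquad
A_i=\ell\Big(\frac{s_i+v_j+2\rho\sqrt{s_ic_j}}2\Big),\qquad
E_i=\ell\Big(\frac{w_i}2\Big),\\
B_i=\ell\Big(\frac{u_i+2}2\Big),\qquad
G_i=\ell\Big(\frac{u_i+w_j}2\Big),\\
D_i=\ell\Big(\frac{u_i(w_i-1)+2}2\Big),\qquad
K_i=\ell\Big(\frac{u_i(w_i-1)+w_j}2\Big),
\end{gather*}
all of which are non-negative. Let $\theta(\rho,w_1,w_2)$ have the entries
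\begin{gather*}
\alpha_i=\min\{A_i,\;K_i+t_1+t_2\},\qquad\beta_i=B_i,\qquad\gamma_i=G_i+t_j,\\
\delta_i=\min\{A_i,\;D_i+t_i,\;B_i+E_i+t_i\}.
\end{gather*}

\begin{theorem}\label{th:in}
Let $\Cin$ be the closure of the union of the polygons
$\cP(\theta(\rho,w_1,w_2))$. Then $\Cin\subseteq\cC$.
\end{theorem}

The proof is in Appendix~\ref{app:in}.

\subsection{Comments on the Achievability}

The set $\Cin$ is exactly the region of \cite[Theorem 1]{QPEG}. Indeed, with
$w_i=2+(1-\mu_i)((1-\rho)c_i-1)$, the functions $a_{1,i},\dots,a_{7,i}$ of that
report are $B_i,A_i,t_j,E_j,G_i,D_i,K_i$. Expanding the minima in \eqref{eq:P}
gives its list of inequalities, except for one bound on each $2R_i+R_j$ that is
redundant because $G_j\le K_j$.

The code is also that of \cite{QPEG}; related schemes appear in
\cite{Le,Tuninetti}. Setting the private layer at the noise level of the other
receiver is due to Etkin, Tse and Wang \cite{ETW}. Appendix~\ref{app:in} groups
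the receiver's error events into six classes and replaces Fourier--Motzkin
elimination by a formula for the rate split.

\subsection{A Converse Region}

Let $\bar\theta$ have the entries
\begin{gather*}
\bar\alpha_i=\ell(2s_i+2v_j),\qquad\bar\beta_i=\ell(1+u_i),\qquad
\bar\gamma_i=\ell\big(2v_j+2u_i(1+k_j)\big),\\
\bar\delta_i=\min\{\bar\alpha_i,\;\ell(1+s_i+2k_i)\}.
\end{gather*}

\begin{theorem}\label{th:out}
The polygon $\Cout=\cP(\bar\theta)$ contains $\cC$.
\end{theorem}

The proof is in Appendix~\ref{app:out}.

\subsection{Comments on the Converse Region}

The proof attaches to any code two numbers $L_1,L_2$, which measure the
interference that each user causes. They satisfy inequalities of the same form as
the common rates of the achievable scheme, and they cancel when these inequalities
are added. Such cancellation goes back to El Gamal and Costa \cite{EGC}, and the
bounds that do not involve $f_1,f_2$ are those of Suh and Tse \cite{ST}.

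The genie-aided models of \cite{QPEG,QPEG18} extend those of \cite{Le}, and in
\cite{QPEG} they vary with the interference regime. Here they are replaced by the
single inequality \eqref{eq:e}. Its genie is a copy of $\bs V_i$ with fresh noise,
a device of Telatar and Tse \cite{TT}. Bounds in that spirit for cooperating
transmitters appear in \cite{PV,CTK}.

\subsection{A Gap Between the Achievable Region and the Converse Region}

\begin{theorem}\label{th:gap}
The regions $\Cin$ and $\Cout$ approximate the capacity region of the two-user
G-IC-NOF to within $3/2$ bits. The single choice $\rho=0$, $w_i=v_i/k_i$ suffices.
\end{theorem}

The proof is in Appendix~\ref{app:gap}. Unless $w_i$ is at an end of its range,
this choice is $w_i=1/f_i$. Whatever transmitter $j$ does not decode then reaches
it at the level of the feedback noise. This one rule replaces the nineteen
subcases of \cite[Appendix C]{QPEG}.

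Theorem~\ref{th:gap} sharpens the $4.4$-bit approximation of \cite{QPEG,QPEG18},
using a different converse region. The converse region $\CQ$ of
\cite[Theorem 2]{QPEG} can be treated as well. It is a union over $\rho\in[0,1]$
of polygons with bounds $\kappa_{1,i},\dots,\kappa_{7,i}$, which are recalled in
Appendix~\ref{app:Q}. Let $\CQ^+\supseteq\CQ$ be the region obtained when
$\kappa_6(\rho)$ and $\kappa_{7,i}(\rho)$ are replaced by their maxima over $\rho$.

\begin{theorem}\label{th:Q}
\begin{enumerate}
\item[(a)] $\cC\subseteq\CQ^+$.
\item[(b)] $(R-4.4)^+\in\Cin$ for every $R\in\CQ^+$, and hence for every $R\in\CQ$.
\item[(c)] There is a channel for which $\cC\not\subseteq\CQ$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:Q}; Theorems~\ref{th:in}--\ref{th:gap} do not
depend on it. Thus every assertion of \cite[Theorem 3]{QPEG} is proved as stated,
except the inclusion $\cC\subseteq\CQ$. That inclusion is false for the formulas
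printed in \cite{QPEG}, and the whole theorem holds with $\CQ^+$ in place of $\CQ$.

\section{Conclusions}

One power allocation and one outer polygon determine the capacity region of the
G-IC-NOF to within $3/2$ bits. The same comparison yields the $4.4$-bit theorem of
\cite{QPEG}, once its converse region is corrected.

\appendix

\section{Proof of Achievability}\label{app:in}

\noindent\textbf{Codebook Generation.}
There are $J$ blocks of length $N$, separated by $d$ idle channel uses. In each
block, user $i$ sends indices $m_{i,1},m_{i,2},m_{i,3}$, whose rates
$R_{i,1},R_{i,2},R_{i,3}$ add up to $R_i$. Let $m^{(\nu)}$ be the pair
$(m_{1,1},m_{2,1})$ of block $\nu$. The pairs $m^{(0)}$ and $m^{(J)}$ are fixed in
advance. For each block and each value $m$ of the preceding pair, draw independent
words
\[
\bs x_0(m),\qquad\bs x_{i,1}(m,m_{i,1}),\qquad\bs x_{i,2}(m,m_{i,1},m_{i,2}),\qquad
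\bs x_{i,3}(m,m_{i,1},m_{i,2},m_{i,3}).
\]
Their entries are i.i.d.\ centered Gaussians, with respective variances
\[
\rho,\qquad1-\rho-\frac{w_i-1}{c_i},\qquad\frac{w_i-2}{c_i},\qquad\frac1{c_i}.
\]

\noindent\textbf{Encoding and Decoding.}
In block $\nu$, transmitter $i$ sends the sum of its four words, with
$m=m^{(\nu-1)}$. Transmitter $j$ then decodes $m_{i,1}$ from $\bs T_i$, so that both
transmitters know $m^{(\nu)}$. Receiver $i$ works backward from block $J$. Knowing
$m^{(\nu)}$, it looks for the unique $(m^{(\nu-1)},m_{i,2},m_{i,3},m_{j,2})$ whose
six words, all but $\bs x_{j,3}$, are jointly typical with its output in block $\nu$.

\medskip\noindent\textbf{Probability of Error Analysis.}
It suffices to bound the probability of a first error, so each step may be analyzed
with the true values of the previously decoded indices. Transmitter $j$ removes
$\bs x_0$ and sees $\bs x_{i,1}$ with power $f_i(1+(1-\rho)c_i-w_i)$ in Gaussian
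noise of power $1+f_iw_i$. It succeeds if $R_{i,1}<t_i$.

At receiver $i$, the noise and $\bs x_{j,3}$ have total power $2$. Suppose that a
wrong candidate differs from the transmitted words in layers of total received
power $P$. Its words in those layers are independent of the output and of the true
words. By the packing lemma \cite{EGK}, such candidates are all rejected, with
probability tending to one, if their rate is below $\ell(1+P/2)$.

If $m^{(\nu-1)}$ is wrong, all six layers differ. Otherwise the differing layers
form a non-empty subset of $\{\bs x_{i,2},\bs x_{i,3},\bs x_{j,2}\}$ that contains
$\bs x_{i,3}$ whenever it contains $\bs x_{i,2}$. There are five such subsets, and
the three layers have received powers $u_i(w_i-2)$, $u_i$ and $w_j-2$. Altogether,
the conditions are
\begin{equation}\label{eq:code}
\begin{gathered}
R_{i,1}\le t_i,\qquad R_i+R_{j,1}+R_{j,2}\le A_i,\qquad R_{i,3}\le B_i,\qquad
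R_{j,2}\le E_j,\\
R_{i,3}+R_{j,2}\le G_i,\qquad R_{i,2}+R_{i,3}\le D_i,\qquad
R_{i,2}+R_{i,3}+R_{j,2}\le K_i .
\end{gathered}
\end{equation}
Shrinking the rates slightly makes every condition with a positive left side
strict, and a condition with left side zero has no wrong candidates. The power
constraint is met by shrinking the variances slightly and sending zero, counted as
an error, in place of any input block of excessive power. Letting $N\to\infty$ and
then $J\to\infty$ shows that \eqref{eq:code} implies $R\in\cC$.

\medskip\noindent\textbf{Rate Splitting.}
Since $w_1,w_2\ge2$, one has $B_i\le G_i\le K_i$, $B_i\le D_i\le K_i$ and
$E_j\le G_i\le B_i+E_j$. Hence
\begin{equation}\label{eq:rel}
\beta_i\le\gamma_i,\qquad\delta_i\le\alpha_i,\qquad
E_i+t_i\le\gamma_j\le\beta_j+E_i+t_i .
\end{equation}
Given $R\in\cP(\theta)$, set
\[
L_i=\max\{0,\;R_i-\beta_i,\;R_1+R_2-\beta_j-\gamma_i\}.
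\]
Then $R_i-L_i\le\beta_i$. Checking the three terms of the maximum gives four more
inequalities.
\begin{itemize}
\item $R_j+L_i\le\alpha_j$, by $R_j\le\delta_j\le\alpha_j$ and the second and fourth
inequalities of \eqref{eq:P}.
\item $L_i\le E_i+t_i$, because $R_i\le\beta_i+E_i+t_i$ and
$R_1+R_2-\gamma_i\le\gamma_j\le\beta_j+E_i+t_i$.
\item $L_i\le R_i$, because $R_j\le\beta_j+E_j+t_j\le\beta_j+\gamma_i$.
\item $R_i-L_i+L_j\le\gamma_i$, because $R_i-\gamma_i+L_j$ is the largest of
$R_i-\gamma_i$, of $R_1+R_2-\beta_j-\gamma_i$, and of
$(R_i-\beta_i)+(R_1+R_2-\gamma_1-\gamma_2)$. Each of these is at most $L_i$.
\end{itemize}
Take $R_{i,1}=\min(L_i,t_i)$, $R_{i,2}=(L_i-t_i)^+$ and $R_{i,3}=R_i-L_i$. The first
line of \eqref{eq:code} holds. Each left side in the second line is the maximum of
some of the numbers
\[
R_i-L_i,\qquad R_i-L_i+L_j-t_j,\qquad R_i-t_i,\qquad R_i+L_j-t_1-t_2,
\]
namely the first two, the first and third, and all four. These numbers are at most
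$B_i,G_i,D_i,K_i$ respectively, so the second line holds too. This proves
Theorem~\ref{th:in}.\qed

\section{Proof of Converse}\label{app:out}

For $\rho\in[0,1]$, write $\tau=1-\rho^2$ and
\[
a_i(\rho)=\ell\big(s_i+v_j+2\rho\sqrt{s_ic_j}\big)\le\bar\alpha_i,\qquad
b_i(\rho)=\ell\Big(1+\frac{\tau s_i}{1+\tau c_i}\Big)\le\bar\beta_i .
\]

\begin{lemma}\label{lem:five}
For every $R\in\cC$ there are $\rho\in[0,1]$ and $L_1,L_2\ge0$ such that
\begin{subequations}
\begin{align}
R_i+L_j&\le a_i(\rho),\label{eq:a}\\
R_i-L_i&\le b_i(\rho),\label{eq:b}\\
L_i&\le\ell(1+\tau c_i),\label{eq:c}\\
R_i&\le\ell\big((1+\tau s_i)(1+f_i)+\tau f_ic_i\big)-\ell(1+f_i),\label{eq:d}\\
R_i-L_i+L_j&\le\tfrac12+\ell\big(v_j+u_i(1+f_jv_j)\big).\label{eq:e}
\end{align}
\end{subequations}
\end{lemma}

\noindent\textbf{Proof of Theorem~\ref{th:out}.}
If $v_j=2k_j$ or $u_i\le1$, then $(1+u_i)v_j\le2v_j+2u_ik_j$. Therefore
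\begin{equation}\label{eq:sat}
\bar\beta_i+\ell(v_j)\le\bar\gamma_i\qquad
\text{whenever }f_j>\tfrac12\text{ or }s_i\le c_i .
\end{equation}
The lemma now gives
\[
R_i+L_j\le\bar\alpha_i,\qquad R_i-L_i\le\bar\beta_i,\qquad
R_i-L_i+L_j\le\bar\gamma_i .
\]
The last of these follows from \eqref{eq:e} and \eqref{eq:k} if $f_j\le\frac12$, and
from \eqref{eq:b}, \eqref{eq:c} and \eqref{eq:sat} otherwise. In each of the sums
$\bar\alpha_i+\bar\beta_j$, $\bar\gamma_1+\bar\gamma_2$ and
$\bar\alpha_i+\bar\beta_i+\bar\gamma_j$, the terms $L_1,L_2$ on the left cancel.
This gives the last three inequalities of \eqref{eq:P}. Finally,
$R_i\le\bar\delta_i$ follows from \eqref{eq:a} and \eqref{eq:d}, since
$f_ic_i/(1+f_i)\le\min(f_iv_i,v_i)\le2k_i$.\qed

\subsection*{Proof of Lemma~\ref{lem:five}}

Fix a code of length $N$. Let $M_i$ consist of $W_i$ and the first $d$ feedback
samples of transmitter $i$, which are pure noise. Then $M_1$, $M_2$ and the
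sequences $\bs Z_i,\tilde{\bs Z}_i$ are mutually independent. Two facts are used
repeatedly:
\begin{itemize}
\item[(F1)] $X_{i,n}$ is a function of $(M_i,T_j^{n-1})$.
\item[(F2)] The noise samples at time $n$ are independent of $M_1,M_2$, of the
earlier noise, and of the inputs up to time $n$.
\end{itemize}
By Fano's inequality, $NR_i'\le I(M_i;\bs Y_i)$ with $R_i'=R_i-o(1)$. Define
\[
L_i=\frac1N\sum_{n=1}^Nh(V_{i,n}\mid M_j,V_i^{n-1},T_i^{n-1})-h_0 .
\]
By (F2), $L_i\ge0$ and
\begin{equation}\label{eq:L}
h(\bs V_i,\bs T_i\mid M_j)=N(L_i+2h_0).
\end{equation}

Symbols without a time index refer to a uniformly random time. An average over $n$
of conditional entropies is at most the conditional entropy of these symbols. That,
in turn, is at most its value for centered Gaussians with the same second moments.
Let $r=\mathbb{E}X_1X_2$ and $\rho=|r|$. Then $\mathbb{E}(X_i-rX_j)^2\le\tau$, so
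conditioning on $X_j$ amounts to an input $X_i$ of power at most $\tau$. Hence
\begin{gather*}
h(Y_i)\le h_0+a_i(\rho),\qquad h(Y_i\mid V_i,X_j)\le h_0+b_i(\rho),\qquad
h(V_i\mid X_j)\le h_0+\ell(1+\tau c_i),\\
h(Y_i,T_i\mid X_j)\le2h_0+\ell\big((1+\tau s_i)(1+f_i)+\tau f_ic_i\big).
\end{gather*}

\noindent\textbf{Proof of \eqref{eq:a}.}
By (F1), $(M_i,V_j^{n-1},T_j^{n-1})$ determines $Y_i^{n-1}$ and $X_{i,n}$. Thus
\[
h(\bs Y_i\mid M_i)\ge\sum_nh(V_{j,n}\mid M_i,V_j^{n-1},T_j^{n-1})=N(L_j+h_0),
\]
and $R_i'\le h(Y_i)-L_j-h_0$.

\medskip\noindent\textbf{Proof of \eqref{eq:b}, \eqref{eq:c} and \eqref{eq:d}.}
By (F1), $(M_j,T_i^{n-1})$ determines $X_{j,n}$. So $L_i\le h(V_i\mid X_j)-h_0$, which
gives \eqref{eq:c}. With \eqref{eq:L} and (F2), it also follows that
\begin{align*}
NR_i'&\le I(M_i;\bs V_i,\bs T_i,\bs Y_i\mid M_j)
\le N(L_i+2h_0)+Nh(Y_i\mid V_i,X_j)-3Nh_0,\\
NR_i'&\le I(M_i;\bs Y_i,\bs T_i\mid M_j)
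\le Nh(Y_i,T_i\mid X_j)-N\big(2h_0+\ell(1+f_i)\big).
\end{align*}
These give \eqref{eq:b} and \eqref{eq:d}.

\medskip\noindent\textbf{Proof of \eqref{eq:e}.}
Let $\bs V_i'=\sqrt{c_i}\bs X_i+\bs Z'$, where $\bs Z'$ is a new standard Gaussian
sequence, independent of everything else. Then
\begin{equation}\label{eq:split}
NR_i'\le I(M_i;\bs T_j,\bs V_i')+I(M_i;\bs Y_i\mid\bs T_j,\bs V_i').
\end{equation}
For the first term, let $\Omega=(M_j,\bs Z_i,\tilde{\bs Z}_i)$. It is independent of
$M_i$, and $(\Omega,\bs T_i)$ determines $\bs T_j$. Therefore
\begin{align*}
I(M_i;\bs T_j,\bs V_i')&\le I(M_i;\bs V_i,\bs T_i,\bs V_i'\mid\Omega)\\
&\le h(\bs V_i,\bs T_i\mid M_j)+h(\bs V_i'-\bs V_i)-3Nh_0=N\big(L_i+\tfrac12\big).
\end{align*}
Here $3Nh_0$ is the entropy of the noises $\bs Z_j,\tilde{\bs Z}_j,\bs Z'$, none of
which is part of $\Omega$, and the entries of $\bs V_i'-\bs V_i=\bs Z'-\bs Z_j$ have
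variance $2$.

For the second term, note that $\bs Y_i-\sqrt{u_i}\bs V_i'=\bs V_j-\sqrt{u_i}\bs Z'$
and that $(M_i,\bs T_j)$ determines $\bs X_i$. With \eqref{eq:L}, this gives
\begin{align*}
h(\bs Y_i\mid\bs T_j,\bs V_i')&\le h(\bs V_j-\sqrt{u_i}\bs Z'\mid\bs T_j),\\
h(\bs Y_i\mid\bs T_j,\bs V_i',M_i)&=h(\bs V_j\mid\bs T_j,M_i)
\ge N(L_j+2h_0)-h(\bs T_j).
\end{align*}
So the second term is at most $N\big[h(V_j-\sqrt{u_i}Z',T_j)-2h_0-L_j\big]$. With
$y=\mathbb{E}V_j^2\le v_j$, the second-moment matrix of this pair has determinant
\[
(y+u_i)(1+f_jy)-f_jy^2=y+u_i(1+f_jy).
\]
Substituting both terms in \eqref{eq:split} gives \eqref{eq:e}.

All five inequalities now hold with $R_i'$ in place of $R_i$. The triple
$(\rho,L_1,L_2)$ lies in a fixed compact set by \eqref{eq:c}, and a convergent
subsequence completes the proof.\qed

\section{Proof of the Gap between the Converse Region and the Achievable Region}
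\label{app:gap}

By Theorems~\ref{th:in} and~\ref{th:out}, Theorem~\ref{th:gap} is the case $x=0$ of
the following lemma. The choice $w_i=v_i/k_i$ is admissible by \eqref{eq:k}.

\begin{lemma}\label{lem:gap}
Let $\theta=\theta(0,v_1/k_1,v_2/k_2)$ and $x\ge0$. If $R\in\cP(\bar\theta+x)$, then
$(R-x-\frac32)^+\in\cP(\theta)$.
\end{lemma}

\begin{proof}
Here $4^{t_i}=(1+f_iv_i)/(1+f_iv_i/k_i)$. This ratio is non-decreasing in $f_iv_i$,
and $f_iv_i\ge k_i$ unless $k_i=1$. Hence
\[
\frac{1+k_i}2\le4^{t_i}\le k_i .
\]
Since $w_ik_i=v_i$ and $w_i-1\ge w_i/2$, it follows that $w_i4^{t_i}\ge v_i/2$ and
$u_i(w_i-1)4^{t_i}\ge s_i/4$. Consequently,
\begin{align*}
4^{A_i}&=\frac{s_i+v_j}2,&
4^{K_i+t_1+t_2}&\ge\frac{s_i}8+\frac{v_j}4,\\
4^{B_i}&\ge\frac{1+u_i}2,&
4^{G_i+t_j}&\ge\frac{v_j+u_i(1+k_j)}4,\\
4^{D_i+t_i}&\ge\frac{s_i}8+\frac{1+k_i}2,&
4^{B_i+E_i+t_i}&\ge\frac{(2+u_i)v_i}8\ge\frac{s_i+4k_i}8 .
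\end{align*}
Comparison with $\bar\theta$ gives
\[
\bar\alpha_i-\alpha_i\le2,\qquad\bar\beta_i-\beta_i\le\tfrac12,\qquad
\bar\gamma_i-\gamma_i\le\tfrac32,\qquad\bar\delta_i-\delta_i\le\tfrac32 .
\]
The four right sides in \eqref{eq:P} therefore drop by at most
$\frac32,\frac52,3,4$ on passing from $\bar\theta$ to $\theta$. Lowering both rates
by $\frac32$ lowers the left sides by $\frac32,3,3,\frac92$, and the shift by $x$
affects both sides equally. This proves the claim when both entries of
$R-x-\frac32$ are non-negative.

Otherwise $\hat R=(R-x-\frac32)^+$ has an entry $\hat R_j=0$, and still
$\hat R_i\le\delta_i$. Now $E_i+t_i\le\ell(v_i/2)\le A_j$ and $E_i\le K_j$, so
$E_i+t_i\le\alpha_j$. With \eqref{eq:rel}, this gives
\[
\hat R_i\le\alpha_i,\qquad\hat R_i\le\beta_i+\min(\alpha_j,\gamma_j).
\]
Together with $0\le\beta_i\le\gamma_i$ and $\beta_j\ge0$, these imply all the
inequalities \eqref{eq:P} for $\hat R$.
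\end{proof}

\section{Proof of Theorem~\ref{th:Q}}\label{app:Q}

In the present notation, $\CQ$ is the union over $\rho\in[0,1]$ of the sets of
non-negative pairs with
\[
R_i\le\min(\kappa_{1,i},\kappa_{2,i},\kappa_{3,i}),\qquad
R_1+R_2\le\min(\kappa_4,\kappa_5,\kappa_6),\qquad2R_i+R_j\le\kappa_{7,i},
\]
where
\begin{gather*}
\kappa_{1,i}=a_i,\qquad\kappa_{2,i}=b_i+\ell(1+\tau c_i),\qquad
\kappa_{3,i}=\ell\big((1+\tau s_i)(1+f_i)+\tau f_ic_i\big),\\
\kappa_4=a_2+b_1,\qquad\kappa_5=a_1+b_2,\\
\kappa_6=\ell(\Psi_1\Psi_2)+2h_0,\qquad\kappa_{7,i}=a_i+b_i+\ell(\Psi_j)+4h_0 .
\end{gather*}
The union is closed, as these functions are continuous in $\rho$. To define
$\Psi_i$, abbreviate $(s,u,p,q,f)=(s_i,u_i,c_i,c_j,f_j)$. If $s<p$ or $s\ge pq$, put
$s'=s$ and
\[
\Psi_i(\rho)=\frac{s+2\rho\sqrt{sq}+q+\tau pq}{1+p}\,(1+\tau fq).
\]
If $p\le s<pq$, put $s'=(\sqrt s-\sqrt p)^2\le s$ and
\[
\Psi_i(\rho)=\frac{s+2\rho\sqrt{s'q}+qs'/s+\tau pq(1+s'/s)}{1+p}
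\Big(1+\frac{\tau fqs'}{s+\tau pq}\Big).
\]
The second form corresponds to the event $S_{3,j}\vee S_{4,j}$ of \cite{QPEG}.

\medskip\noindent\textbf{Proof of (a).}
Let $R\in\cC$. The bounds $\kappa_{1,i}$ to $\kappa_5$ hold at the $\rho$ of
Lemma~\ref{lem:five}, by \eqref{eq:a}--\eqref{eq:d}. It remains to show that $R$
obeys the bounds $\kappa_6(0)$ and $\kappa_{7,i}(0)$.

In both forms, $(1+p)\Psi_i(0)\ge s+pq+fqs'$ and $s\le2s'+2p$. With
$\hat f=\min(f,\frac12)$, one has $k_j\le1+\hat fq$. Thus
\[
p\,4^{\bar\gamma_i}\le2(2pq+2s+\hat fqs)\le2(3pq+2s+2fqs')\le12p\,\Psi_i(0).
\]
Since $12<2\pi e$, this yields $\bar\gamma_i\le\ell(\Psi_i(0))+h_0$. Also
$\bar\alpha_i=a_i(0)+\frac12$ and $\bar\beta_i\le b_i(0)+\frac12$. Hence
$\bar\gamma_1+\bar\gamma_2\le\kappa_6(0)$ and
$\bar\alpha_i+\bar\beta_i+\bar\gamma_j\le\kappa_{7,i}(0)$, and Theorem~\ref{th:out}
applies.

\medskip\noindent\textbf{Proof of (b).}
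By Lemma~\ref{lem:gap}, it suffices to show $\CQ^+\subseteq\cP(\bar\theta+2.9)$. Let
$R\in\CQ^+$. The bounds $\kappa_{1,i}$, $\kappa_{2,i}$, $\kappa_4$ and $\kappa_5$ give
\begin{equation}\label{eq:easy}
R_i\le\bar\alpha_i,\qquad R_i\le\bar\beta_i+\ell(v_i),\qquad
R_1+R_2\le\bar\alpha_i+\bar\beta_j .
\end{equation}
If $f_i\le\frac12$, then $\kappa_{3,i}\le\ell(\frac32(1+s_i)+k_i)$. Otherwise
$\kappa_{2,i}\le\ell(s_i+2k_i)$. So $R_i\le\bar\delta_i+\frac12$.

Call user $i$ regular if $f_j\le\frac12$ and $s_i>c_i$. For such a user, and every
$\rho$, the first factor of $\Psi_i$ is at most $2(u+q)$. The second is at most
$1+fq$ if $u\ge q$, and at most $1+fu$ if $u<q$. As $fq\le k_j$,
\[
\Psi_i\le2(u+q)\big(1+f\min(u,q)\big)\le2(u+q)+4fuq\le2\cdot4^{\bar\gamma_i}.
\]
So if user $j$ is regular, $\kappa_{7,i}$ exceeds
$\bar\alpha_i+\bar\beta_i+\bar\gamma_j$ by at most $\frac12+4h_0<3\cdot2.9$. If both
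users are regular, $\kappa_6$ exceeds $\bar\gamma_1+\bar\gamma_2$ by at most
$1+2h_0<2\cdot2.9$.

If user $j$ is not regular, then $\bar\beta_j+\ell(v_i)\le\bar\gamma_j$ by
\eqref{eq:sat}. Moreover, $\bar\alpha_i\le\bar\gamma_i+\ell(v_i)$ always holds,
because $u_iv_i\ge s_i$. The two remaining bounds then follow from \eqref{eq:easy}:
\begin{align*}
2R_i+R_j&\le\bar\alpha_i+\bar\beta_j+\bar\beta_i+\ell(v_i)
\le\bar\alpha_i+\bar\beta_i+\bar\gamma_j,\\
R_1+R_2&\le\bar\gamma_i+\ell(v_i)+\bar\beta_j\le\bar\gamma_1+\bar\gamma_2 .
\end{align*}

\noindent\textbf{Proof of (c).}
Take $s_1=s_2=c_2=2$, $c_1=10^6$ and $f_1=f_2=1$. Let transmitter $2$ act only as a
relay. Block decode-and-forward \cite{CEG}, which is unaffected by a fixed delay,
achieves
\[
R_1=\min\{I(X_1;T_1\mid X_2),\;I(X_1,X_2;Y_1)\}
\]
for any jointly Gaussian inputs of unit power. Choose the correlation $r>0$ with
$(1-r^2)c_1=16$. The two terms are then $\ell(9)$ and $\ell(5+4r)$, so
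$(\ell(5+4r),0)\in\cC$.

Suppose that this pair satisfies the bounds of $\CQ$ for some $\rho$. Then
$\kappa_{1,1}=\ell(5+4\rho)$ forces $\rho\ge r$, that is, $\tau c_1\le16$. Here
$\Psi_1$ has the first form, and $\Psi_2$ has the second with $s'=0$:
\[
\Psi_1=\frac{(4+4\rho+2\tau c_1)(1+2\tau)}{1+c_1}\le\frac{120}{10^6},\qquad
\Psi_2=\frac{2+2\tau c_1}3\le\frac{34}3 .
\]
Since $(2\pi e)^2<292$, it follows that
$\kappa_6\le\ell(1360\cdot292\cdot10^{-6})<0$. This contradicts
$R_1+R_2\le\kappa_6$.\qed

\end{document}
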